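\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[LcK manifolds of complexity one]{On locally conformally K\"ahler manifolds of complexity one}
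\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55, 32M05, 53D20, 14M25}
\keywords{locally conformally K\"ahler structure, torus action, twisted Hamiltonian, Vaisman manifold, Inoue surface}

\begin{document}

\begin{abstract}
We classify the compact strict locally conformally K\"ahler manifolds of complex dimension $n$ with an effective holomorphic action of a torus of dimension $n-1$. Such a manifold admits an lcK metric with potential, or is an Inoue surface of type $S^+$, or is an equivariant modification, over finitely many points, of a toric Vaisman manifold or of a parabolic Inoue manifold. The latter are defined in every dimension by self-similar polyhedra, and we show that all of them are lcK.
\end{abstract}
\maketitle

\section{Introduction}

A Hermitian metric is {\it locally conformally K\"ahler (lcK)} if it becomes K\"ahler after local conformal changes, and {\it strict} if no global change makes it K\"ahler. The compact examples are of very different kinds. Those admitting a metric {\it with potential}, among them the Vaisman manifolds, are well understood: in dimension at least $3$ they are the submanifolds of linear Hopf manifolds \cite{ovb}. Others, like the Inoue surfaces, have no such description. It is natural to ask which kinds are compatible with a large torus of symmetries.

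For a torus of real dimension $n=\dim_\mC M$ the answer is known. Toric lcK manifolds were introduced by M.~Pilca \cite{p}. F.~Madani, A.~Moroianu and M.~Pilca \cite{mmp} proved that the compact toric strict lcK surfaces are diagonal Hopf surfaces, and asked whether a toric Vaisman metric exists in all dimensions. N.~Istrati \cite{i1} showed that it does. She also proved that any effective holomorphic $T^n$-action forces the existence of an lcK metric with potential, and observed that the Inoue surfaces $S^+$ prevent an extension of this statement to $T^{n-1}$ \cite{i2}.

In this paper we treat the actions of $T^{n-1}$, said to be of {\it complexity one}. We only assume that the action is holomorphic and effective. Our main result, Theorem~\ref{main}, states that $M$ then belongs to one of four classes:
\begin{itemize}
\item manifolds admitting an lcK metric with potential;
\item blow-ups of toric Vaisman manifolds over finitely many points of a fixed elliptic curve;
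\item parabolic Inoue manifolds, and their blow-ups of the same kind;
\item Inoue surfaces of type $S^+$.
\end{itemize}
For $n=2$ this can be extracted from J.~Hausen's classification of $\mC^*$-surfaces \cite{ha} and from F.~Belgun's work \cite{b}. The new case is $n\ge3$.

Section~\ref{prel} contains the preliminaries. In Section~\ref{parab} we define the parabolic Inoue manifolds and construct lcK metrics on them. The definition follows T.~Oda's toric description of the parabolic Inoue surfaces \cite{oda} and the toric Kato manifolds of parabolic type of Istrati, Otiman, Pontecorvo and Ruggiero \cite{iopr}, but does not require a global spherical shell.

In Section~\ref{curve} we show that the generic complex orbits in a K\"ahler covering of $M$ are parametrized by a Riemann surface. The picture is modelled on the complexity one theories of Karshon and Tolman \cite{kt} and of Altmann and Hausen \cite{ah}. Our moment maps need not be proper and our manifolds are not algebraic, so we use potential theory instead.

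We then study the action of the deck group on this Riemann surface. This excludes the horizontal actions which are not twisted Hamiltonian for $n\ge 3$ (Section~\ref{nonham}), and determines the twisted Hamiltonian ones (Section~\ref{ham}). In Section~\ref{class} we prove the classification and show that it fails for $T^{n-2}$ in every dimension.

\section{Preliminaries on lcK manifolds}\label{prel}

Let $(M,J)$ be a compact connected complex manifold of dimension $n\geq2$. The fundamental form of a strict lcK metric satisfies $\di\Omega=\theta\wedge\Omega$, where the {\it Lee form} $\theta$ is closed and not exact. In this case $M$ has no K\"ahler metric \cite{v}. On a Galois covering where $\theta=\di\varphi$, the form $\omega=e^{-\varphi}\Omega$ is K\"ahler, and $\gamma^*\omega=\chi(\gamma)\omega$ for a non-trivial character $\chi$ of the deck group with values in $\mR_{>0}$.

A function or form $f$ has {\it weight} $s$ if $\gamma^*f=\chi(\gamma)^sf$ for all $\gamma$. The function $r:=e^{-\varphi}$ has weight $1$. Since $M$ is compact, a locally bounded function of weight $s$ is $O(r^s)$. The metric is {\it with potential} if $\omega=\di\di^cf$ for a positive function $f$ of weight $1$, where $\di\di^c=2i\partial\bar\partial$. Vaisman metrics, defined by $\nabla\theta=0$, have this property. A manifold with such a metric contains no rational curve, since $f$ would be strictly subharmonic on a lift of the curve.

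The following fact is standard.

\begin{lemma}\label{blow}
Let $M\to M'$ be the blow-up of an ideal sheaf with finite zero set, with $M$ and $M'$ smooth. Then $M$ and $M'$ have the same Lee classes of lcK metrics.
\end{lemma}
\begin{proof}
After a conformal change, an lcK metric on $M'$ is K\"ahler near the centres. To its pull-back we add a small multiple of a relatively positive curvature form of $\mathcal O(1)$, supported over this neighbourhood. Conversely, an lcK metric on $M$ can be made K\"ahler over small balls around the centres. By \cite{mi}, a K\"ahler metric on a punctured ball extends to the ball after a change near the puncture.
\end{proof}

Let a compact torus $T$ act holomorphically and effectively on $M$. Averaging first $\theta$, which amounts to a conformal change, and then $\Omega$, we may and shall assume that both are invariant. Then $\theta$ is constant on each fundamental vector field. The action is {\it horizontal} if all these constants vanish, and {\it vertical} otherwise. It is {\it twisted Hamiltonian} if the lifts of the fundamental vector fields have Hamiltonians of weight $1$ with respect to $\omega$. We use two known results.

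\begin{theorem}[\cite{ova}, \cite{i2}]\label{vert}
If the action is vertical, then $M$ admits an lcK metric with potential.
\end{theorem}

\begin{theorem}[{\cite[Proposition 5.5]{i2}, \cite[Theorem A]{i1}}]\label{toric}
If $\dim T=n$ and the action is horizontal, then $M$ is {\em toric Vaisman}: it admits a Vaisman metric for which the action is twisted Hamiltonian.
\end{theorem}

From now on $\dim T=n-1$. The action extends to the complexification $G$ of $T$. We identify the Lie algebra $\ft$ of $T$ with $N\otimes\mR$, where $N=\mathrm{Hom}(\mC^*,G)$, so that $u\in\ft$ defines elements $e^u\in G$ and $e^{iu}\in T$. Let $V_u$ be the vector field generating $e^{tu}$.

\begin{lemma}\label{cover}
If the action is horizontal, there exist a connected Galois covering $X\to M$ with group $\Gamma$, on which $\omega$ is defined and to which $G$ lifts commuting with $\Gamma$, and a $T$-invariant map $\mu\colon X\to\ft^*$ with $\mathrm{grad}\pair\mu u=V_u$. The map $\mu$ is equivariant for a faithful action of $\Gamma$ on $\ft^*$ of the form
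\[\gamma\cdot\xi=\chi(\gamma)\xi+b(\gamma).\]
The action of $T$ is twisted Hamiltonian if and only if $\Gamma$ fixes a point of $\ft^*$.
\end{lemma}
\begin{proof}
On the universal covering the fields $JV_u$ preserve $\omega$, so $\mu$ exists and is unique up to a constant. The functions $\omega(JV_u,JV_{u'})$ are constant and of weight $1$, hence zero. Thus $\mu$ is invariant under the flows of the $JV_u$. Since $\di\mu$ has weight $1$, the map $\mu$ is equivariant for an affine action of $\pi_1(M)$ of the above form. Let $X$ correspond to its kernel. The flow of $JV_u$ at time $2\pi$, for $u\in N$, is a deck transformation preserving $\mu$, so it is trivial on $X$. Finally, $\mu-\xi$ has weight $1$ exactly when $\Gamma$ fixes $\xi$.
\end{proof}

The group $\Gamma$ is infinite and torsion-free, and acts properly and cocompactly on $X/T$. We shall often use the following observation.

\begin{lemma}\label{fill}
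Let $\Gamma$ act on a connected locally compact metric space $Y$, either properly or by isometries. Then every non-empty invariant open subset with compact quotient is equal to $Y$.
\end{lemma}
\begin{proof}
The subset is closed. In the first case this holds because $Y/\Gamma$ is Hausdorff. In the second, it contains a ball of fixed radius around each of its points.
\end{proof}

\section{Parabolic Inoue manifolds}\label{parab}

A closed convex set $P\subset\mR^n$ is {\it Delzant} at $p\in P$ if it coincides near $p$ with $p+\sigma_p^\vee$, where the cone $\sigma_p$ is generated by part of a basis of $\mZ^n$. If this holds on an open subset $P'$ of $P$, the cones $\sigma_p$, $p\in P'$, form a fan, possibly infinite. We denote its toric manifold by $X(P')$.

\begin{definition}\label{defpar}
Let $v\in\mZ^{n-1}$ have positive entries and let $\lambda>1$. Let $\psi\colon\mR_{\ge0}^{n-1}\to\mR$ be a continuous convex function such that
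\begin{equation}\label{psi}
\psi(\lambda\xi)=\lambda\bigl(\psi(\xi)+\pair\xi v\bigr),
\end{equation}
and whose epigraph $P=\{(\xi,y):y\ge\psi(\xi)\}$ is Delzant at all points other than $0$. For $c\in(\mC^*)^{n-1}$ and $|q|>1$, the map
\begin{equation}\label{gamma}
\gamma(\zeta,w)=(c\,w^{-v}\zeta,\;qw),\qquad(\zeta,w)\in(\mC^*)^{n-1}\times\mC^*,
\end{equation}
extends to $X(P\setminus0)$. We call $X(P\setminus 0)/\langle\gamma\rangle$ a {\it parabolic Inoue manifold}.
\end{definition}

Here $w^{-v}=(w^{-v_1},\dots,w^{-v_{n-1}})$. Equation \eqref{psi} says that $P$ is invariant under $L(\xi,y)=\lambda(\xi,y+\pair\xi v)$. Its fan is therefore invariant under $A(\nu,m)=(\nu-mv,m)$, which is why $\gamma$ extends. The group $G=(\mC^*)^{n-1}$ acts on $\zeta$ and commutes with $\gamma$. The open set $\{w\ne0\}$ is $\mC^{n-1}\times\mC^*$, so the quotient contains an elliptic curve $E=\mC^*/q^\mZ$ of fixed points.

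\begin{example}
One can take $v=(1,\dots,1)$ and
\[\psi(\xi)=\sup_{j\in\mZ}\bigl(j(\xi_1+\dots+\xi_{n-1})-\lambda^j\bigr).\]
For $n=2$ this gives the parabolic Inoue surfaces with $b_2=1$.
\end{example}

\begin{proposition}\label{exist}
Every parabolic Inoue manifold is a compact complex manifold, and admits a strict lcK metric for which the $T^{n-1}$-action is twisted Hamiltonian.
\end{proposition}
\begin{proof}
We construct a symplectic potential in the sense of Guillemin and Abreu \cite{gu}, \cite{ab}. Note that $L$ acts properly and cocompactly on $P\setminus0$, since its only eigenvalue is $\lambda>1$. Put $\tau=(\log|c|,\log|q|)\in\mR^n$.

\step{1) The smooth part.} Let $\eta$ be a smooth convex function on $\mR$ with $\eta(s)=0$ for $s\le1$ and $\eta(s)=s-2$ for $s\ge3$. For $x\in\mR^{n-1}$ set $\ell_{x,t}(\xi,y)=y+\pair\xi{x-tv}$ and
\[F_x=\int_\mR\bigl(\lambda^t\eta(\lambda^{-t}\ell_{x,t})-\mathbf 1_{t<0}\,\ell_{x,t}\bigr)\,\di t .\]
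On a compact subset of $P\setminus0$, the function $\ell_{x,t}$ has a positive lower bound for $t\ll0$, because $v$ has positive entries. The integrand is thus $-2\lambda^t$ for $t\ll0$ and $0$ for $t\gg0$, so $F_x$ is smooth on $P\setminus 0$. Its Hessian is $\int\lambda^{-t}\eta''(\lambda^{-t}\ell_{x,t})(\di\ell_{x,t})^2\di t$. A null vector of the Hessian is annihilated by $\ell_{x,t}$ for $t$ in an interval, hence by $\ell_{x,0}$.

From $\ell_{x,t}\circ L=\lambda\ell_{x,t-1}$ we get $F_x\circ L=\lambda F_x+\ell_{x,1/2}\circ L$. Choose affinely independent points $x_1,\dots,x_n$ with barycentre $v/2+\log|c|/\log|q|$. Then $F=\frac1n\log|q|\sum F_{x_i}$ has positive definite Hessian on $P\setminus0$, and
\begin{equation}\label{equiv}
F(Lp)=\lambda F(p)+\pair{Lp}\tau .
\end{equation}

\step{2) The boundary terms.} Fix a smooth positive function $h$ on $P\setminus0$ with $h\circ L=\lambda h$. Fix a smooth convex function $\vartheta$ on $(0,\infty)$, zero on $[1,\infty)$, such that $\vartheta(s)-\frac12s\log s$ is smooth at $0$. Let $\ell\ge0$ be the equation of a facet, with primitive integral differential. In a neighbourhood of this facet we add to $F$ the term $\eps h\,\vartheta(s)$, where $s=\ell/(\eps h)$. By cocompactness the neighbourhoods can be chosen $L$-equivariant and locally finite, and for small $\eps$ each term extends smoothly by zero. Its Hessian is
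\[\frac{\vartheta''(s)}{\eps h}(\di\ell-\eps s\,\di h)^2+\eps\bigl(\vartheta(s)-s\vartheta'(s)\bigr)\mathrm{Hess}\,h,\]
where $\vartheta-s\vartheta'$ is bounded, and its restriction to the facet is $\eps\vartheta(0)h$. For small $\eps$ the resulting function $U$ therefore has positive definite Hessian on the interior of $P$ and of each face. It still satisfies \eqref{equiv}.

\step{3) The metric.} Let $X_U$ be the symplectic toric manifold obtained from $(P\setminus0)\times T^n$ by collapsing the normal circles over the facets. Consider the map $(p,e^{i\phi})\mapsto\exp(\nabla U(p)+i\phi)$ on its open stratum. Near a boundary point choose integral affine coordinates $\ell_1,\dots,\ell_n$, the first $k$ of which define the facets. Then $U=\frac12\sum_{i\le k}\ell_i\log\ell_i+f$ with $f$ smooth, and in the corresponding toric chart the map reads
\[|z_i|^2=\ell_i\,e^{1+2\partial_if}\quad(i\le k),\qquad\log|z_j|=\partial_jf\quad(j>k).\]
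By strict convexity on the faces, it extends to a local diffeomorphism $X_U\to X(P\setminus0)$. This is injective on the open stratum, hence everywhere. The symplectic form is thus a K\"ahler form $\omega$ on an open subset $X_U$ of $X(P\setminus 0)$.

By \eqref{equiv} we have $\nabla U\circ L=A\nabla U+\tau$. So $\gamma$ preserves $X_U$, induces $L$ on $P\setminus 0$, and satisfies $\gamma^*\omega=\lambda\omega$. Hence $X_U/\langle\gamma\rangle$ is a compact strict lcK manifold, and the moment map $\xi$ has weight $1$.

It remains to show that $X_U=X(P\setminus0)$. The fields $V_u$ descend to the compact quotient, so they are complete on $X_U$, and $X_U$ is $G$-invariant. It meets every $(\mC^*)^n$-orbit, and those contained in $\{w=0\}$ are single $G$-orbits. It meets the curve $\{0\}\times\mC^*$ in an annulus invariant under $q$, so it contains this curve. By $G$-invariance it contains $\mC^{n-1}\times\mC^*$.
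\end{proof}

\section{The curve of orbits}\label{curve}

In Sections~\ref{curve}--\ref{ham} the action is horizontal, and $X,\Gamma,\mu$ are as in Lemma~\ref{cover}. We use two facts on holomorphic $G$-actions on K\"ahler manifolds for which $T$ has a moment map. Neither requires compactness.
\begin{enumerate}[label=(S\arabic*)]
\item The stabilizer $G_x$ is the complexification of $T_x$, and an invariant neighbourhood of $x$ is equivariantly biholomorphic to an invariant neighbourhood of the zero section in the normal bundle of $Gx$. This is the holomorphic slice theorem \cite[\S1]{sj}.
\item If $\mu(x)=\mu(y)$ and $y\notin Tx$, then $x$ and $y$ have disjoint $G$-invariant neighbourhoods. Indeed, the points whose orbit closure meets $\mu^{-1}(\xi)$ form an open set, which has a Hausdorff quotient homeomorphic to $\mu^{-1}(\xi)/T$ \cite{hl}.
\end{enumerate}

By (S1), each $x\in X$ has an invariant chart $U_x\subset\mC^k\times(\mC^*)^{n-k}$ with $x=(0,1)$ and $k=\dim T_x+1$. Here $G$ acts as the kernel of a primitive character $z^m$ of $(\mC^*)^n$, and $(m_1,\dots,m_k)\neq0$. We write $\alpha_j\in\ft^*$ for the weight of $z_j$, so that $\sum m_j\alpha_j=0$, and put
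\[C_x=\Bigl\{\sum c_j\alpha_j:c_1,\dots,c_k\ge0\Bigr\}.\]
Following \cite{kt}, we call $x$ {\it short} if both signs occur among $m_1,\dots,m_k$. Then $x$ lies in the closure of every orbit of the model, so $U_x$ is the whole model. Otherwise $x$ is {\it tall}, and we take $m_1,\dots,m_k\ge0$. The sets $\{|z^m|<\eps\}$ then form a basis of invariant neighbourhoods of $x$, and we take $U_x$ of this form. The tall points form an open set.

Let $B=\{|z_i|\le\eps\ (i\le k),\ \bigl|\log|z_j|\bigr|\le\eps\ (j>k)\}\subset U_x$. A Stein neighbourhood of $B$ retracts onto the isotropic orbit $Tx$, so $\omega=\di\di^c\rho$ there, with $\rho$ invariant under $T$. Adding an affine function of the $\log|z_j|$, $j>k$, we arrange that
\begin{equation}\label{rho}
\rho(x)=0,\qquad V_u\rho=\pair{\mu-\mu(x)}u .
\end{equation}

Let $X^\circ$ be the connected dense open set of points with finite stabilizer. At such points $k=1$ and the fibres of $z^m$ are orbits. Hence $\cR=X^\circ/G$ is a connected Riemann surface, possibly non-Hausdorff.

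Consider the Kempf--Ness function and its Legendre transform:
\[\Psi(x,u)=\int_0^1\pair{\mu(e^{tu}x)}u\,\di t,\qquad\kappa_\xi(x)=\inf_{u\in\ft}\bigl(\Psi(x,u)-\pair\xi u\bigr)\in[-\infty,0].\]
The function $\Psi(x,\cdot)$ is convex with differential $\mu(e^ux)$, and strictly convex if $x\in X^\circ$. The pull-back of $\omega$ by the action $G\times X\to X$ is $\omega+\di\di^c\Psi$. This follows from \eqref{rho} for small $u$, and in general from $\Psi(x,u+u')=\Psi(x,u)+\Psi(e^ux,u')$.

Kiselman's minimum principle \cite{ki} states that the infimum over $G$ of a $T$-invariant plurisubharmonic function on the product of $G$ with a domain is plurisubharmonic or identically $-\infty$. So either $\kappa_\xi\equiv-\infty$, or $\kappa_\xi$ is $\omega$-plurisubharmonic on $X$. As $\kappa_\xi$ is concave in $\xi$, the second case occurs on a convex subset of $\ft^*$. We denote its interior by $C$.

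Let $x\in X^\circ$ and write $\xi-\mu(x)=\sum_{j>1}c_j\alpha_j$. Near $x$, the function $\kappa_\xi+\rho-\sum c_j\log|z_j|$ is constant along the orbits. If $\kappa_\xi\not\equiv-\infty$, it is therefore a subharmonic function of $z^m$. Thus on $X^\circ$ the current $\omega+\di\di^c\kappa_\xi$ is the pull-back of a positive measure $\beta_\xi$ on $\cR$. On the open set $\cR_\xi$ of orbits meeting $\mu^{-1}(\xi)$, this measure is the reduced area form, because $\kappa_\xi$ is smooth over $\cR_\xi$ and $\di\kappa_\xi=0$ along $\mu^{-1}(\xi)$. Clearly $\gamma^*\beta_{\gamma\cdot\xi}=\chi(\gamma)\beta_\xi$.

We call an orbit $O\in\cR$ {\it full} if $\mu(O)=C$. The next lemma is in the spirit of the convexity results of \cite{hh}.

\begin{lemma}\label{full}
We have $\mu(X^\circ)=C$, and the orbits which are not full form a polar subset of $\cR$.
\end{lemma}
\begin{proof}
For $x\in X^\circ$, Legendre duality shows that $\mu(Gx)$ is the interior of the convex set $\{\xi:\kappa_\xi(x)>-\infty\}$. Hence $\mu(Gx)\subset C$. Equality holds as soon as $\kappa_\xi(x)$ is finite for all $\xi$ in a fixed countable dense subset of $C$. This excludes a countable union of polar sets.
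\end{proof}

In particular $\mu(X)\subset\ol C$. The set $C$ is $\Gamma$-invariant, hence unbounded.

\begin{lemma}\label{haus}
Identifying the points of $\cR$ which have no disjoint neighbourhoods yields a Hausdorff Riemann surface $\cQ$. The projection $\cR\to\cQ$ is a local biholomorphism, and a full orbit is the only point of its fibre.
\end{lemma}
\begin{proof}
Write $a\sim b$ if $a$ and $b$ have no disjoint neighbourhoods. By (S2) and Lemma~\ref{full}, a full orbit is related only to itself. Let $a\sim b$. Polar sets have zero length, so there is a coordinate disc $D\ni a$ whose boundary circle consists of full orbits. Choose a coordinate disc $D'\ni b$ missing this circle.

A point of the frontier $F$ of $D\cap D'$ in $D'$ is related to a different point, lying in the closed disc. So $F$ is a closed polar subset of $D'$. It does not disconnect $D'$, whence $D\cap D'=D'\setminus F$. The inclusion $D'\setminus F\to D$ is a bounded holomorphic function and extends to $\tau\colon D'\to D$. The extension is injective, being open and injective on a dense open set. For $b'\in D'$, the point $\tau(b')$ is the only point of $D$ related to $b'$.

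Consequently $a\sim b$ if and only if the neighbourhoods of $a$ and of $b$ have the same traces on the set of full orbits. So $\sim$ is an equivalence relation. It is closed by definition, and the maps $\tau$ show that it is open. The quotient is thus Hausdorff, with the maps $\tau$ as changes of coordinates.
\end{proof}

We denote by $w\colon X^\circ\to\cQ$ the projection. It is surjective and $\Gamma$-equivariant.

\begin{lemma}\label{local}
Let $x$ be tall, and let $i\le k$ satisfy $m_i>0$. Let $a\in\mC$ and $c\in\mR^n$ be sufficiently small, with $c_1,\dots,c_k\ge0$ and $c_i=0$. Then there exists $z\in B$ with $z^m=a$ and $\mu(z)=\mu(x)+\sum c_j\alpha_j$. If $a=0$, one can take $z_i=0$.
\end{lemma}
\begin{proof}
We first show that $\rho>0$ on $(B\cap\{z^m=0\})\setminus Tx$. On $B\cap Gx$, the function $\rho$ is strictly convex in the variables $\log|z_j|$ and critical at $x$. For any other $z\in B$ with $z^m=0$, there is $u\in\ft_x$ such that $e^{tu}z$ converges to a point of $Gx$ as $t\to-\infty$, staying in $B$ for $t\le0$. Along this ray $\rho$ is bounded and strictly convex, hence increasing.

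It follows that $\rho\ge\delta>0$ on $\partial B\cap\{z^m=a\}$ for all small $a$. Consider $f=\rho-\sum c_j\log|z_j|$ on $B\cap\{z^m=a\}$, or on $B\cap\{z_i=0\}$ if $a=0$. For small $c$ we have $f>\delta/2$ at the points of $\partial B$. Now take the point with $z_j=1$ for $j>k$, with $z_l=\eps'$ for $l\le k$, $l\ne i$, and with $z_i$ a solution of $z^m=a$. There $f<\delta/2$, if first $\eps'$ and then $a$ and $c$ are small. So $f$ has its minimum at an interior point of $B$. At that point $V_uf=0$ for all $u$, which is the assertion by \eqref{rho}.
\end{proof}

\begin{proposition}\label{emb}
The following assertions hold:
\begin{enumerate}[label=$(\roman*)$]
\item The map $w$ extends holomorphically to the tall points, and $z^m$ is a local coordinate on $\cQ$ at $w(x)$.
\item If $x$ is short, then $\cQ\cong\mP^1$ and $\mu^{-1}(\mu(x))=Tx$.
\item For every $x\in X$ we have $\ol C\subset\mu(x)+C_x$.
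\item The map $(\mu,w)$ induces a homeomorphism from the space of tall $T$-orbits onto an open subset $\cU$ of $\ol C\times\cQ$.
\item The group $\Gamma$ does not act properly on $\cQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)$ Choose $i\le k$ with $m_i>0$. The orbits in $U_x$ on which no coordinate other than $z_i$ vanishes form a disc in $\cR$, with coordinate $z^m$. This disc embeds in $\cQ$.

$(ii)$ Choosing $i,l\le k$ with $m_i>0>m_l$, we find in the same way an open subset of $\cR$ isomorphic to $\mP^1$. So $\cQ\cong\mP^1$, and $U_x$, which is the smallest invariant neighbourhood of $x$, contains every full orbit. We conclude by (S2).

$(iii)$ Let $u\in C_x^\vee$ and $z\in U_x$. As $t\to-\infty$, the point $e^{tu}z$ converges to the zero set of $V_u$ in $U_x$, which is connected and contains $x$. Hence $\pair{\mu(z)-\mu(x)}u\ge0$. Now $U_x$ contains a full orbit.

$(iv)$ If $w(x)=w(y)$, any two invariant neighbourhoods of $x$ and $y$ contain a common full orbit. So the map is injective by (S2). Using $\sum m_j\alpha_j=0$, every small element of $C_x$ can be written as in Lemma~\ref{local} for some $i$. Since $B$ is arbitrarily small, that lemma and $(iii)$ show that the map is open.

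$(v)$ Otherwise $\cQ$ is non-compact, so $w$ is defined on $X$, and its fibres are compact because $X/\Gamma$ is. But $\mu$ is unbounded on a full orbit.
\end{proof}

We regard $T$-invariant functions, such as $r$, as functions on $\cU$.

\begin{remark}\label{saddle}
If $\mu(x)\in C$ and $\dim T_x=1$, then $C_x=\ft^*$ by $(iii)$, so the two normal weights of $\ft_x$ are non-zero and have opposite signs. On the other hand, if all fixed points of a circle action on a compact oriented $4$-orbifold are isolated, with weights $a_p,b_p$ of opposite signs, then there are none. Indeed, the localization formula for orbifolds \cite{me}, applied to the class $1$, reads $\sum_p(d_pa_pb_p)^{-1}=0$, where $d_p$ is the order of the local group.
\end{remark}

\section{Non-Hamiltonian actions}\label{nonham}

The circle action on an Inoue surface $S^+$ is horizontal without being twisted Hamiltonian. We show that in complexity one this happens only on surfaces.

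\begin{theorem}\label{frankel}
For $n\ge3$, every horizontal effective holomorphic $T^{n-1}$-action on a compact strict lcK manifold is twisted Hamiltonian with respect to any invariant lcK metric in the given Lee class.
\end{theorem}
\begin{proof}
Assume that $\Gamma$ has no fixed point in $\ft^*$. Fix $\gamma_0\in\Gamma$ with $\lambda:=\chi(\gamma_0)>1$, and take its fixed point as the origin. Then $\Gamma$ is not abelian, and $\Lambda=[\Gamma,\Gamma]$ is a non-zero group of translations. Being stable under multiplication by $\lambda^{-1}$, it is dense in its real span $W$. The subspace $W$ is $\Gamma$-invariant, since $\Gamma$ commutes with $\gamma_0$ on $\ft^*/W$. Hence $\mathrm{dist}(\mu,W)$ has weight $1$. Moreover $W\subset\ol C$, and $\Gamma$ is not virtually abelian.

\step{Claim.} {\it The surface $\cQ$ is $\mC$ or the upper half-plane $\mH$, and $\Gamma$ acts on it by maps $w\mapsto q(\gamma)w+c(\gamma)$, with $|q|=\chi^{-s}$ for some $s>0$.}

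\noindent{\it Proof of the Claim.} Let $b\in\Lambda$ be non-trivial and $\chi(\gamma)<1$. The elements $b_j=\gamma^jb\gamma^{-j}$ are distinct and tend to the identity on $\ft^*$. Let $a\in\cQ$ be the image of a full orbit. If $b_ja$ accumulated at some $a'$, we could choose $\xi\in C$ with $(\xi,a')\in\cU$, and $b_j(\xi,a)$ would accumulate in $\cU$. This contradicts properness. So $b_ja$ leaves every compact subset of $\cQ$.

In particular $\cQ$ is non-compact. The action on $\cQ$ is also faithful, since a non-trivial normal subgroup of $\Gamma$ meets $\Lambda$ non-trivially. The automorphism group of a Riemann surface with non-abelian fundamental group acts properly discontinuously, so $\pi_1(\cQ)$ is abelian by Proposition~\ref{emb}~$(v)$. Doubly connected surfaces have virtually abelian automorphism groups. This leaves $\mC$ and $\mH$.

In the case of $\mH$, the group $\Gamma$ preserves the fixed set of the abelian group $\Lambda$ in $\ol\mH$. As $\Gamma$ is not virtually abelian, this set is a single boundary point, which we take to be $\infty$. In both cases $\Gamma$ acts affinely and $\Lambda$ by translations. The divergence of $b_ja$ shows that $\chi(\gamma)<1$ implies $|q(\gamma)|>1$. The homomorphisms $\log|q|$ and $-\log\chi$ are therefore positively proportional. \hfill$\checkmark$

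\smallskip
All points of $X$ are thus tall, and $\cU/\Gamma$ is compact.

\step{1) The case $\cQ=\mH$.} The function $y=\mathrm{Im}\,w$ has weight $-s$, so $\Gamma$ preserves the metric $y^{2/s}|\di\xi|^2+y^{-2}|\di w|^2$. By Lemma~\ref{fill}, $\cU=\ol C\times\mH$. The function $y^{1/s}\mathrm{dist}(\xi,W)$ is invariant, hence bounded, which forces $\ol C=W=\ft^*$.

Thus $\Gamma$ is a cocompact lattice in the solvable group of all maps $(\xi,w)\mapsto(t\xi+b,t^{-s}w+c)$, with $t>0$, $b\in\ft^*$, $c\in\mR$, which acts simply transitively on $\ft^*\times\mH$. By Mostow's theorem \cite[Chapter III]{ra}, $\Gamma$ meets the nilradical $\mR^n$ in a lattice. Conjugation by $\gamma_0$ is an automorphism of this lattice, with characteristic polynomial $(t-\lambda)^{n-1}(t-\lambda^{-s})$. For $n\ge3$ the two roots have different multiplicities, so both are rational. Then $\lambda>1$ is a rational algebraic unit, which is absurd.

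\step{2) The case $\cQ=\mC$.} Take the fixed point of $\gamma_0$ as the origin of $\mC$. By cocompactness there is $\eps>0$ with the following property. If $p=(\xi,a)\in\cU$ and $p'=(\xi',a')\in\ol C\times\mC$ satisfy
\[|\xi'-\xi|\le\eps r(p),\qquad|a'-a|\le\eps r(p)^{-s},\]
then $p'\in\cU$ and $r(p)/2\le r(p')\le2r(p)$.

We deduce that $\cU=\mu(X)\times\mC$. Let $\xi\in\mu(X)$ and $a\in\mC$. Choose points $(\xi,a')$ and $(\xi',a)$ in $\cU$, and points $p_j=(\xi_j,a_j)\in\cU$ tending to $(\xi,a)$. If $r(p_j)\to\infty$ along a subsequence, then $r(\xi',a_j)\to\infty$. If $r(p_j)\to0$, then $r(\xi_j,a')\to0$. Both contradict the continuity and positivity of $r$. So $\log r(p_j)$ is bounded, and $(\xi,a)\in\cU$.

As $\gamma_0$ has no fixed point in $\cU$, we get $0\notin\mu(X)$. The set $\mu(X)\cap W$ is open in $W$ and $\Lambda$-invariant, hence empty. So $r$ is comparable with $\mathrm{dist}(\mu,W)$. Fix a regular value $\xi\in C$ of $\mu$, and identify $\cR_\xi$ with $\mC$ by $w$. Comparing weights gives $\omega\ge\eps' r^{1+2s}\,i\,\di w\wedge\di\bar w$ for some $\eps'>0$, and $r$ has a positive lower bound on $\mu^{-1}(\xi)$. Hence $\beta_\xi$ dominates a positive multiple of the Lebesgue measure, and
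\[\mathcal N(R):=\int_1^R\beta_\xi(\{|w|<t\})\,\frac{\di t}t\]
grows at least quadratically.

For $j\geq 1$ write $\xi=\tau\lambda^j\xi+(1-\tau)\lambda^{-1}\xi$. Then $\tau\lambda^j\ge1-\lambda^{-1}$. The function
\[f=\kappa_\xi-\tau\kappa_{\lambda^j\xi}-(1-\tau)\kappa_{\lambda^{-1}\xi}\]
is $G$-invariant, and non-negative by concavity. On $\cR_\xi$ it satisfies
\[\di\di^cf\le\beta_\xi-\tau\beta_{\lambda^j\xi}\le\beta_\xi-(1-\lambda^{-1})(\gamma_0^j)_*\beta_\xi .\]
For the second inequality we used that $\beta_{\lambda^j\xi}=\lambda^j(\gamma_0^j)_*\beta_\xi$ on the full orbits, and that the reduced area form does not charge polar sets. The circular means of $f$ are finite and non-negative, so Jensen's formula gives
\[(1-\lambda^{-1})\,\mathcal N(\lambda^{js}R)\le\mathcal N(R)+A_j\qquad(R\ge1)\]
for some constant $A_j$. Choosing $j$ with $(1-\lambda^{-1})\lambda^{js}>1$ and iterating, we obtain $\mathcal N(R)=O(R)$, a contradiction.
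\end{proof}

\section{Twisted Hamiltonian actions}\label{ham}

In this section $n\ge2$ and $\mu$ has weight $1$. Then $\chi$ embeds $\Gamma$ in $\mR_{>0}$, and the convex set $C$ is a cone. We distinguish two cases, according to whether $\mu$ vanishes somewhere. In both we use the following consequence of uniformization and of the commutativity of $\Gamma$.

\begin{remark}\label{unif}
If $\cQ$ is non-compact, then either $\Gamma$ preserves a complete metric on $\cQ$, or $\cQ=\mC$ and $\Gamma$ fixes a point.
\end{remark}

The first result is the complexity one counterpart of Istrati's theorem that toric lcK metrics have a potential \cite{i3}.

\begin{theorem}\label{nozero}
If $\mu$ has no zeros, then the given lcK metric has a potential, namely $-\kappa_0$.
\end{theorem}
\begin{proof}
Fix a scalar product on $\ft\cong\ft^*$. The map $h=\mu/|\mu|$ descends to $M$.

\step{Claim.} {\it For every $x\in X$, the form $\mu(x)$ vanishes on $\ft_x$.}

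\noindent{\it Proof of the Claim.} Suppose not. In the chart $U_x$ choose $i\le k$ with $m_i\ne0$. The algebra $\ft_x$ is spanned by the one-dimensional stabilizers of the generic points of the connected sets $\{z_i=z_l=0\}$, for $l\le k$, $l\ne i$. So we may assume that $\dim\ft_x=1$. Then $\mu(Gx)$ is open in an affine hyperplane missing $0$, and the rays through it fill an open subset of $C$.

By Sard's theorem and the compactness of $M$, one of these rays $\mR_{>0}\xi$ is rational and defines a regular value of $h$. Let $Y\subset M$ be the corresponding level set. Regularity means that the subtorus $T'$ with Lie algebra $\xi^\perp$ acts locally freely on $Y$. So $Y/T'$ is a compact $4$-orbifold, oriented by the locally defined reduced symplectic forms. The fixed points of the circle $T/T'$ are the orbits with one-dimensional stabilizer, and there is at least one. This contradicts Remark~\ref{saddle}. \hfill$\checkmark$

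\smallskip
The gradient of $|\mu|$ is the vector field $V(x)=V_{h(x)}(x)$. It descends to $M$ and has no zeros by the claim, so $|V|^2\ge\eps|\mu|$ for some $\eps>0$. A trajectory of $-V$ has the form $x(t)=e^{u(t)}x$, with $u(0)=0$ and $\dot u=-h(x(t))$. Therefore $|u(t)|\le t$, $|\mu(x(t))|\le e^{-\eps t}|\mu(x)|$, and
\[\Psi(x,u(t))=-\int_0^t|\mu(x(t'))|\,\di t'\ge-|\mu(x)|/\eps .\]
By convexity, $\Psi(x,u)\ge\Psi(x,u(t))-|\mu(x(t))|(|u|+t)$ for every $u$. Letting $t\to\infty$ we obtain $-|\mu|/\eps\le\kappa_0<0$.

The measure $\beta_0$ has locally bounded potentials, so it does not charge polar sets. It thus defines a locally finite measure on $\cQ$, with $\gamma^*\beta_0=\chi(\gamma)\beta_0$. We show that $\beta_0=0$. If $\cQ$ is compact, this follows by considering the total mass. Otherwise $w$ is defined on $X$, and Remark~\ref{unif} leaves two cases.

Suppose that $\Gamma$ preserves a complete metric. The $\beta_0$-measure of the unit ball around $w(x)$ is a locally bounded function of weight $1$ on $X$, hence $O(|\mu|)$. It is constant on each full orbit, where $\inf|\mu|=0$. So $\beta_0=0$.

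Suppose that $\Gamma$ fixes a point $a$. It then acts properly on the non-empty set $\{\xi:(\xi,a)\in\cU\}$, so $\chi(\Gamma)$ is discrete and $\{|\mu|=1\}$ is compact. This set meets every full orbit, so $\cQ$ is compact, contrary to our assumption.

Hence $\omega+\di\di^c\kappa_0=0$ on $X^\circ$. Analytic sets are removable for locally bounded pluriharmonic functions, so this holds on $X$. Thus $-\kappa_0$ is a smooth positive potential of weight $1$.
\end{proof}

For $n\ge3$ these manifolds can be described more precisely.

\begin{proposition}\label{cone}
If $n\ge3$ and $\mu$ has no zeros, then either $M$ admits a Vaisman metric, or $M=(Y\setminus\{o\})/\langle\gamma_s\gamma_u\rangle$, where $Y$ is an affine toric variety with fixed point $o$, $\gamma_u\neq1$ lies in a root subgroup of $\mathrm{Aut}(Y)$, and $\gamma_s$ lies in the kernel $G$ of the root.
\end{proposition}
\begin{proof}
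Multiply the potential by $e^f$, where $\di f$ is a small closed form on $M$ chosen so that the new Lee class is rational and vanishes on the $T$-orbits. We get a metric with potential whose K\"ahler covering is infinite cyclic, and $T$ lifts to this covering. By \cite{ovc}, the covering is $Y\setminus\{o\}$ for a normal affine variety $Y$. A generator $\gamma$ of the deck group contracts $Y$ to $o$, and $\mC[Y]$ is the sum of the generalized eigenspaces of $\gamma^*$ on holomorphic functions, which are finite-dimensional. So $Y$ embeds in a vector space on which $\gamma$ and $G$ act linearly.

Let $\gamma=\gamma_s\gamma_u$ be the Jordan decomposition. If $\gamma_u$ is trivial on $Y$, then $M$ is a submanifold of a diagonal Hopf manifold, hence Vaisman \cite{ovb}. Otherwise $\gamma_u$ lies in a one-dimensional unipotent group $H$ preserving $Y$ and commuting with $G$ and $\gamma_s$. Each stabilizer in $G\times H$ is the product of its intersections with the factors, so the generic one is trivial and there is an open orbit. By \cite{ak}, a normal variety with such an action is toric, with $H$ a root subgroup and $G$ the kernel of the root. Finally $\gamma_s$ commutes with $G\times H$, so it belongs to this group, and hence to $G$.
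\end{proof}

We turn to the second case. The surfaces with $C=\mR$ will be treated in Section~\ref{class}.

\begin{theorem}\label{zero}
Assume that $\mu$ has a zero, and that $C\neq\mR$ if $n=2$. Then there is a $T$-equivariant holomorphic map $M\to M'$, where $M'$ is a toric Vaisman manifold or a parabolic Inoue manifold. This map is either an isomorphism, or the blow-up of a $T$-invariant ideal sheaf whose zero set is a finite subset of an elliptic curve of fixed points.
\end{theorem}
\begin{proof}
The assumption on $C$ ensures that $\ol C\cap\{|\xi|>R\}$ is connected for every $R\ge0$.

\step{1) The orbit space.} The set $\mu^{-1}(0)$ is $\Gamma$-invariant, hence non-compact, so it consists of tall points by Proposition~\ref{emb}~$(ii)$. Thus $\Gamma$ acts properly and cocompactly on the non-empty open set $\cQ_0=\{a:(0,a)\in\cU\}$. There is consequently $\eps>0$ such that $(\xi,a)\in\cU$ and $r(\xi,a)\ge r(0,a)/2$ whenever $a\in\cQ_0$, $\xi\in\ol C$ and $|\xi|\le\eps r(0,a)$.

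It follows that $r(0,\cdot)$ is bounded near every point $a$ of $\cQ$. Indeed, choose $(\xi,a)\in\cU$. If $a_j\to a$ and $r(0,a_j)\to\infty$, then $r(\xi,a_j)\to\infty$, contradicting continuity. As $r(0,\cdot)$ is unbounded, $\cQ$ is non-compact and all points are tall.

By Proposition~\ref{emb}~$(v)$ we have $\cQ_0\ne\cQ$, so $\Gamma$ preserves no metric on $\cQ$ by Lemma~\ref{fill}. By Remark~\ref{unif} we may assume that $\cQ=\mC$ and that $\Gamma$ fixes $0$. Then $0\notin\cQ_0$, and Lemma~\ref{fill} gives $\cQ_0=\mC^*$. So $\Gamma$ is a discrete torsion-free subgroup of $\mC^*$. It is generated by an element $\gamma$ with
\[\gamma(\xi,a)=(\lambda\xi,qa),\qquad\lambda>1,\]
and $|q|>1$ because $r(0,\cdot)$ is bounded near $0$. Applying Lemma~\ref{fill} once more, we find
\begin{equation}\label{orb}
X/T\cong\cU=(\ol C\times\mC)\setminus\{(0,0)\}.
\end{equation}
In particular the fibres $X_a=w^{-1}(a)$ are connected.

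\step{2) The fibres over $\mC^*$.} The critical set of $w$ covers a compact analytic subset of $M$, so it has finitely many connected components modulo $\Gamma$. The function $w$ is constant on each. A component on which $w\ne0$ has trivial stabilizer in $\Gamma$, and is therefore compact. So the non-zero critical values form finitely many $q^\mZ$-orbits, and for $a\ne0$ the fibre $X_a$ is smooth and reduced outside a compact set. By \eqref{orb}, it has exactly one non-compact irreducible component, of multiplicity one, and finitely many compact ones. The union $K$ of these compact components, over all $a\ne0$, is closed in $X$.

The charts show that each component of a fibre contains a dense orbit, on which $G$ acts freely if the multiplicity is one. Hence $X^*=X^\circ\setminus(K\cup X_0)$ is a holomorphic principal $G$-bundle over $\mC^*$. We choose a trivialization
\[(\zeta,w)\colon X^*\to G\times\mC^*.\]

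\step{3) Normalization of $\zeta$.} Let $x\in X_a$, for any $a\in\mC$, and take $U_x$ so small that $U_x\cap(\mC^*)^n\subset X^*$. For a character $\alpha$ of $G$, the function $\zeta^\alpha$ is on this set the product of a monomial in $z$ with a holomorphic function $f_\alpha(w)$ without zeros on a punctured disc around $a$. So $\zeta^\alpha$ is meromorphic at one point of $U_x\cap X_a$ if and only if it is meromorphic at all of them. By connectedness, the same holds on $X_a$. For $a\ne0$ the fibre meets $X^*$, so $\zeta$ is meromorphic along it.

For $a=0$, fix one chart, and write $f_\alpha=w^p\exp(f^++f^-)$, with $f^+$ holomorphic near $0$ and $f^-$ holomorphic on $\mP^1\setminus\{0\}$. We multiply $\zeta^\alpha$ by $\exp(-f^-)$, for $\alpha$ in a basis. Then $\zeta$ is meromorphic on all of $X$.

Now $\gamma^*\zeta/\zeta$ is a holomorphic map $\mC^*\to G$, meromorphic at $0$. It has the form $c\,w^{-v}\exp\sum_{j\ge1}F_jw^j$, with $c\in G$ and $v\in N$. After multiplying $\zeta$ by $\exp\bigl(-\sum F_jw^j/(q^j-1)\bigr)$, which is entire, $\gamma$ is given by \eqref{gamma}.

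\step{4) The polyhedra.} On $U_x$, the components of $(\zeta,w-a)$ are now a basis of monomials in $z$, multiplied by units depending only on $z^m$. Let $(\nu_i,m_i)\in N\oplus\mZ$ be the order of $(\zeta,w-a)$ along $\{z_i=0\}$, for $i\le k$. These vectors are part of a basis and span a cone $\sigma_x$. For $U_x$ small, $(\zeta,w-a)$ extends to an isomorphism of $U_x$ onto a neighbourhood of the zero fibre in the affine toric variety of $\sigma_x$. The dual cone $\sigma_x^\vee$ is the epigraph of the function
\[\psi_x(\xi)=\max_{i\le k,\ m_i>0}\bigl(-\pair\xi{\nu_i}/m_i\bigr),\qquad\xi\in C_x.\]
Its $i$-th facet projects onto $\{\sum c_j\alpha_j:c_1,\dots,c_k\geq0,\ c_i=0\}$.

By Lemma~\ref{local}, near $\mu(x)$ the differential of $\psi_x(\xi-\mu(x))$ at a generic point $\xi$ is thus $-\nu/m$, where $(\nu,m)$ is the order of $(\zeta,w-a)$ along the component of $X_a$ containing the $T$-orbit $(\xi,a)$. This description does not involve $x$. So these locally defined convex functions differ by constants. For $a\ne0$ they patch to a convex function $\psi_a$ on $\ol C$.

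For $a=0$, the obstruction to patching is a class in $H^1(\ol C\setminus0,\mR)$. Since $\gamma$ sends a component of order $(\nu,m)$ to one of order $(\nu-mv,m)$, the local functions are permuted, up to constants, by $\psi\mapsto\lambda^{-1}\psi(\lambda\,\cdot)-\pair\cdot v$. This operation divides the class by $\lambda$, so the class vanishes. We obtain a locally convex function $\psi_0$ on $\ol C\setminus0$, which satisfies \eqref{psi} after adding a constant. Hence
\begin{equation}\label{iter}
\lambda^{-j}\psi_0(\lambda^j\xi)=\psi_0(\xi)+j\pair\xi v\qquad(j\in\mZ).
\end{equation}
So $\psi_0$ extends continuously by $\psi_0(0)=0$. The extension is convex, since generic segments in $\ol C$ avoid $0$.

Let $P_a$ be the epigraph of $\psi_a$, with the origin removed if $a=0$. Its normal cones are the $\sigma_x$ and their faces, so it is Delzant at each point. The map $(\zeta,w-a)$ extends to a local biholomorphism from a neighbourhood of $X_a$ onto a neighbourhood of the zero fibre in $X(P_a)$. It is injective on a dense open set, hence an isomorphism.

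\step{5) The map to the model.} Taking $x\in\mu^{-1}(0)$, we see that $\ol C=C_x$ is dual to the smooth cone $\sigma=\sigma_x\cap(\ft\times0)$. Let $Y_\sigma$ be its affine toric variety. The part $\{w\ne0\}$ of $X(P_0)$ is $Y_\sigma\times\mC^*$.

Let $a\ne0$. The non-compact component of $X_a$ has order $(0,1)$, so we can normalize the convex function $\psi_a$ to vanish outside a compact set. It vanishes identically if $a$ is not a critical value, or if $\ol C$ contains a line. If $\ol C$ contains no line, then $\ol C=\mR^{n-1}_{\ge0}$ in a suitable basis of $N$, and $P_a$ is obtained from $\mR^n_{\ge0}$ by removing a bounded set. A small displacement of the compact facets makes $P_a$ rational without changing its fan. A multiple of it is then the Newton polyhedron of a monomial ideal vanishing at most at the origin, and $X(P_a)\to\mC^n$ is the blow-up of this ideal.

The identity of $G\times\mC^*$ therefore extends to a $\gamma$-equivariant map $X\to X(P_0)$. It is an isomorphism, except over finitely many $\gamma$-orbits of points $(0,a)\in\mC^{n-1}\times\mC^*$, where it is the blow-up of a $T$-invariant ideal. We choose these ideals $\gamma$-equivariantly. The map is proper and surjective, so $\gamma$ acts properly and freely on $X(P_0)$. We obtain $M\to M'=X(P_0)/\langle\gamma\rangle$.

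\step{6) Identification of the model.} By convexity, the left hand side of \eqref{iter} is non-decreasing in $j$. So $\pair\xi v\ge0$ on $\ol C$. If the inequality is strict on $\ol C\setminus0$, then $\ol C$ contains no line, $v$ has positive entries, and $M'$ is a parabolic Inoue manifold.

Otherwise $\pair{\xi_0}v=0$ for some $\xi_0\in\ol C\setminus0$. Let $\ell$ be an affine supporting function of $\psi_0$ at $\xi_0$. Since $\psi_0(\lambda^{\pm1}\xi_0)=\lambda^{\pm1}\psi_0(\xi_0)$, we have $\ell(0)=0$. By \eqref{iter}, $\psi_0(\xi)+j\pair\xi v\ge\ell(\xi)$ for all $\xi\in\ol C$ and $j\in\mZ$, whence $v=0$. Then $T^n$ commutes with $\gamma$ and acts effectively on $M'$. By Lemma~\ref{blow}, $M'$ has a strict lcK metric with K\"ahler covering $X(P_0)$. The action lifts to this covering, so it is horizontal, and $M'$ is toric Vaisman by Theorem~\ref{toric}.
\end{proof}

\section{LcK manifolds of complexity one}\label{class}

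We can now prove the classification.

\begin{theorem}\label{main}
Let $M$ be a compact connected complex manifold of dimension $n\ge2$ admitting a strict lcK metric and an effective holomorphic action of $T=T^{n-1}$. Then one of the following holds:
\begin{enumerate}[label=$(\roman*)$]
\item $M$ admits an lcK metric with potential.
\item There is a toric Vaisman manifold $M'$, on which $T$ acts as a subtorus fixing an elliptic curve $E$ pointwise, such that $M$ is the blow-up of a $T$-invariant ideal sheaf on $M'$ whose zero set is a non-empty finite subset of $E$.
\item $M$ is a parabolic Inoue manifold, or the blow-up of a $T$-invariant ideal sheaf on such a manifold whose zero set is a finite subset of the fixed elliptic curve $E$.
\item $n=2$ and $M$ is an Inoue surface of type $S^+$.
\end{enumerate}
Conversely, every smooth manifold described in $(ii)$ or $(iii)$ admits a strict lcK metric and an effective holomorphic $T$-action, but no lcK metric with potential.
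\end{theorem}
\begin{proof}
Choose an invariant strict lcK metric. If the action is vertical, then $(i)$ holds by Theorem~\ref{vert}. Assume that it is horizontal.

\step{1) Surfaces with $C=\mR$.} By Remark~\ref{saddle} the action has no fixed point, so the Euler characteristic of $M$ vanishes. By the classification of non-K\"ahler surfaces \cite{bpv}, $M$ is minimal, and is a Kodaira surface, a properly elliptic surface, or a class $VII$ surface with $b_2=0$. The first two kinds are Vaisman \cite{b}. The last are Hopf or Inoue surfaces, by Bogomolov's theorem \cite{te}. Hopf surfaces admit lcK metrics with potential (see \cite{go}, \cite{ovb}), and an Inoue surface with a non-zero holomorphic vector field is of type $S^+$ \cite{in}. So $(i)$ or $(iv)$ holds.

\step{2) All other cases.} The action is twisted Hamiltonian. For $n\ge3$ this is Theorem~\ref{frankel}. For $n=2$, the unbounded interval $C\neq\mR$ has exactly one endpoint, which $\Gamma$ fixes. Theorems~\ref{nozero} and~\ref{zero} now give $(i)$, $(ii)$ or $(iii)$.

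\smallskip
The manifolds in $(ii)$ and $(iii)$ are strict lcK by Proposition~\ref{exist} and Lemma~\ref{blow}. They contain rational curves, in the exceptional fibres or in the compact toric components of $\{w=0\}$, so they have no metric with potential.
\end{proof}

Case $(iv)$ also occurs \cite{tr}, \cite{i2}. Since the manifolds in $(ii)$ and $(iii)$ have both rational curves and fixed points, we obtain:

\begin{corollary}
Let $M$ be a compact strict lcK manifold of dimension $n\ge3$ with an effective holomorphic $T^{n-1}$-action. Then $M$ admits an lcK metric with potential if and only if it contains no rational curve. This is the case whenever the action has no fixed point.
\end{corollary}

\begin{remark}
The dimension $n-1$ in Theorem~\ref{main} cannot be lowered, for any $n$. Let $\pi_j\colon\mC^n\to\mC^n$ multiply all coordinates except the $j$-th by $z_j$. For small $\eps>0$, the germ $F(z)=\pi_{n-1}\pi_n(\eps z)$ defines a Kato manifold, constructed from two point blow-ups of the unit ball. It is lcK \cite{iopr}, has fundamental group $\mZ$, and contains rational curves. The torus $T^{n-2}$ acts on it through the first $n-2$ coordinates.

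Let $\tau$ be the golden ratio. For a suitable constant $A<0$, the function $f=\log|z_{n-1}|+\tau\log|z_n|+A$ satisfies $f\circ F=(1+\tau)f$. It thus defines a non-constant negative plurisubharmonic function on the universal covering. In cases $(ii)$ and $(iii)$, on the other hand, an infinite cyclic covering contains a dense copy of $(\mC^*)^n$, and so carries no such function.
\end{remark}

We do not obtain a classification for tori of smaller dimension. In complexity two the curve $\cQ$ would be replaced by a complex surface, defined only up to bimeromorphic transformations, and uniformization no longer controls the action of the deck group.

\end{document}
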